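\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{\it Remark\/}

\def\C{\mathbf C}
\def\PP{\mathbf P}
\def\Z{\mathbf Z}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Sing}{Sing}

\title{Topological rigidity of generic determinantal hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent{\bf Abstract.}
We study the germs of complex hypersurface which have the embedded topological type of the generic $n\times n$ determinant, or of a cylinder over it. We prove that every such germ is defined by the generic determinant in suitable analytic coordinates. The proof compares the divisorial valuations of the normalized blow-up of the Jacobian ideal with the characteristic cycles of the strata. This comparison identifies the tangent cone, from which we recover the germ. In particular, Zariski's questions on the multiplicity and the tangent cone have a positive answer when one of the two germs is the determinant. As a further consequence, the determinantal hypersurface is characterized among projective hypersurfaces of all degrees by its embedded topology.
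\end{quote}

\section*{Introduction}

We study the hypersurface singularities which cannot be distinguished topologically from the generic determinant. Two hypersurface germs in $(\C^N,0)$ have the same {\it embedded topological type} if a germ of homeomorphism of $(\C^N,0)$ carries one onto the other.

The problem of finding the singularities which are determined by their topology goes back, for normal surfaces, to Mumford's smoothness criterion and Laufer's classification of taut singularities (see \cite{Mu}, \cite{Lau}). In higher dimension the abstract topological type does not even detect smoothness (see \cite{Br}), while the embedded type does, by a theorem of A'Campo and L\^e (see \cite{AC}, \cite{Le}). Zariski asked in \cite{Za} whether the embedded type determines the multiplicity, and whether it determines the topology of the projectivized tangent cone. Fern\'andez de Bobadilla answered the second question negatively in \cite{FB}. The first has a positive answer in $\mu$-constant families of isolated singularities (see \cite{FP}), but counterexamples to the general statement have recently been given in \cite{O1} and \cite{O2}. These questions must therefore be decided class by class.

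In what follows $M_n$ is the space of complex $n\times n$ matrices and $D_{n,k}\subset M_n\times\C^k$ is the hypersurface $\det X=0$. In this Note we prove that $D_{n,k}$ is {\it topologically rigid}, for all $n\geq1$ and $k\geq0$: {\it any reduced germ $f$ whose zero set has the embedded topological type of $(D_{n,k},0)$ is equal to $\det X$ in suitable analytic coordinates} (Theorem \ref{main}). Nothing is assumed about the multiplicity or the homogeneity of $f$, or about the regularity of the homeomorphism.

The case $n=1$ is the theorem of A'Campo and L\^e, and the case $n=2$, $k=0$ follows from the invariance of the Milnor number. For $n\geq3$, to our knowledge, not even the multiplicity of $f$ was known. A'Campo's method gives no bound here, since all the iterates of the monodromy have Lefschetz number zero. For $k>0$ the smoothness of the deepest stratum is part of the conclusion. This is a question of the kind raised by Fern\'andez de Bobadilla for one dimensional critical loci (see \cite{Ma}). There are algebraic ways to recognize the determinant or its locus of rank one, through the stabilizer, the dual variety or the second fundamental form (see \cite{MS}, \cite{LMR} and \cite{La}), but they start from projective data which a homeomorphism does not preserve.

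We work with the {\it divisorial valuations} defined by the normalized blow-up of the Jacobian ideal of $f$. A homotopy obstruction shows that the multiplicity of $f$ is at least $n$, which gives an inequality for each valuation centered in the deepest stratum. The positivity of the characteristic cycles of the strata gives the opposite inequality for a weighted sum of these valuations. Hence equality holds, and we obtain the gradient inequality $|f|^{n-1}\leq C\|df\|^n$. We use it in two situations:

\begin{itemize}
\item At a general point of the deepest stratum, the initial form of $f$ has a polynomial multiplicative Legendre transform in the sense of Etingof, Kazhdan and Polishchuk \cite{EKP}, and its Hessian is a constant times a power of it. A second degeneration, along a monomial valuation, shows that this form is a determinant.

\item At the origin, the gradient inequality prevents these initial forms from tending to the boundary of the orbit of the determinant. Thus the graded ring of the singularity is that of $D_{n,k}$. We lift this isomorphism to the germ, using that the singular locus has codimension four.
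\end{itemize}

\section{A reminder of characteristic cycles}

We fix notations and state the results that we use (see \cite{Di}, \cite{GM} and \cite{PP} for proofs). Let $U\subset\C^N$ be open. If $B\subsetneq U$ is an irreducible analytic subset, we denote by $\Lambda_B\subset\PP(T^*U)$ its projectivized conormal space. A constructible function $\alpha$ on $U$ has a projectivized {\it characteristic cycle} $\Ch(\alpha)$. It is a locally finite integral combination of the $\Lambda_B$, and it is additive in $\alpha$. The signs are chosen so that $\Ch(\alpha)$ is effective when $\alpha$ is the Euler characteristic of the stalks of a perverse sheaf.

For a proper analytic subset $\Sigma$ of pure dimension $d$, let $I_\Sigma$ be the Euler characteristic of the stalks of its intersection complex, so that $I_\Sigma=(-1)^d$ at the smooth points of $\Sigma$. The cycle $\Ch(I_\Sigma)$ is effective, and it contains $\Lambda_B$ with coefficient one for each irreducible component $B$ of $\Sigma$. The function $I_\Sigma$ is invariant under homeomorphisms. If $\Sigma$ has a small resolution, then $(-1)^dI_\Sigma(x)$ is the Euler characteristic of the fiber over $x$ (see \cite{GM}).

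Let $f$ be a reduced holomorphic function on $U$ whose critical points lie in $V=f^{-1}(0)$. We denote by $\chi_f(x)$ the Euler characteristic of the Milnor fiber at $x\in V$, and we set $\chi_f=0$ outside $V$. This number depends only on the embedded topological type of $(V,x)$ (see \cite{Le}).

The blow-up of the Jacobian ideal $J$ of $f$ is the closure in $\PP(T^*U)$ of the graph of $x\mapsto[df(x)]$. Let $Y$ be its normalization and let $\pi:Y\to U$ be the projection. Each irreducible component $E$ of $\pi^{-1}(V)$ defines a divisorial valuation $\nu_E$, the vanishing order along $E$. The divisor $E$ maps finitely onto $\Lambda_{\pi(E)}$, with a degree which we denote by $d_E$. Setting $\mu_E=\nu_E(f)-\nu_E(J)$, we have
\begin{equation}\label{ch}
\begin{split}
(-1)^{N-1}\Ch(\chi_f)&=\sum_E d_E\,\nu_E(f)\,\Lambda_{\pi(E)},\\
(-1)^{N-1}\Ch(1_V)&=\sum_E d_E\,\mu_E\,\Lambda_{\pi(E)}.
\end{split}
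\end{equation}
Indeed, on the blow-up these cycles are respectively the total transform of $V$, and the total transform minus the exceptional divisor (see \cite{BMM} and \cite{PP}, Section 2).

We write $\ini_xf$ for the initial form of $f$ at $x$ and $\Sing f$ for the set $\{f=0,\ df=0\}$. If $g$ is a form, $\Hess g$ is the determinant of its Hessian matrix, and the {\it polar map} of $g$ is the rational map $[u]\mapsto[\nabla g(u)]$.

\section{Determinantal hypersurface singularities}

We suppose that $n\geq2$ and we set $N=n^2+k$. We write $\det_n$ when the size of the matrices matters. The gradient of $\det$ at $A$ is the cofactor matrix $A^\#$, and
\begin{equation}\label{cof}
\det A^\#=(\det A)^{n-1}.
\end{equation}
The map $A\mapsto A^\#$ is an \'etale surjection of $GL_n$ onto itself. Hence $\Hess(\det)$ is a non zero constant $c_n$ times a power of $\det$. If $v$ is an endomorphism of the vector space $M_n$, with determinant $\Det v$, it follows that
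\begin{equation}\label{hess}
\Hess(\det\circ\, v)=c_n\,(\Det v)^2\,(\det\circ\, v)^{n(n-2)}.
\end{equation}
The entries of $X^\#$ generate a prime ideal of codimension four (see \cite{BV}).

Near a point of $M_n\times\C^k$ where the matrix has corank $s\geq1$, the function $\det_n$ is equal to $\det_s$ in suitable coordinates. Its Milnor fiber there has the homotopy type of $SL_s$, whose Euler characteristic is $1$ if $s=1$ and $0$ otherwise.

The locus $R_j$ of corank $\geq j$ is irreducible of codimension $j^2$. Choosing a $j$-dimensional subspace of the kernel defines a resolution of $R_j$, whose fiber at a point of corank $s$ is the Grassmannian of $j$-planes in $\C^s$. This resolution is small, since $2j(s-j)<s^2-j^2$ for $s>j$. At a point of corank $s$ we therefore have
\begin{equation}\label{ic}
I_{R_j}=(-1)^{N-j}\binom{s}{j}.
\end{equation}

The orbit of $\det$ under $SL(M_n)$ is closed in the space of forms of degree $n$, by Kempf's criterion (see \cite{Ke}, \cite{MS} and \cite{BI}). We use this as follows.

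\begin{lemma}\label{orbit}
Let $(v_i)$ be a sequence of endomorphisms of $M_n$. If the forms $\det\circ\, v_i$ are bounded, so are the numbers $\Det v_i$. If $\det\circ\, v_i$ tends to $g$ and $\Det v_i$ does not tend to $0$, then $g=\det\circ\, v$ with $v$ invertible.
\end{lemma}
{\em Proof}. We may assume that the $v_i$ are invertible. Write $v_i=\lambda_iv_i'$ with $\lambda_i\in\C^*$ and $\Det v_i'=1$, so that $\det\circ\, v_i=\lambda_i^n\det\circ\, v_i'$. The closed orbit is at positive distance from $0$, hence the $\lambda_i$ are bounded. In the second case a subsequence of $(\lambda_i)$ tends to some $\lambda\neq0$, and $\lambda^{-n}g$ belongs to the closed orbit. $\Box$

\medskip

The next lemma is an elementary form of the rigidity of determinantal varieties under deformation (compare \cite{Sv}).

\begin{lemma}\label{def}
Let $F_t=\det X+t^rH+O(t^{r+1})$ be holomorphic in a neighborhood of $\{t=0\}$ in $M_n\times\C^k\times\C$, where $r\geq1$ and $H$ is a polynomial. Suppose that the set of limits of points of $\Sing F_t$, for $t\to0$ and $t\neq0$, contains an algebraic set of codimension at most four. Then $H=\sum L_{ij}X^\#_{ij}$ for some polynomials $L_{ij}$.
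\end{lemma}
{\em Proof}. Along a convergent sequence of such points we have $X^\#=O(|t|^r)$, hence $\det X=o(|t|^r)$ by (\ref{cof}). Since $F_t$ vanishes at these points, the limit lies in $R_2$ and $H$ vanishes there. As $R_2$ is irreducible of codimension four, $H$ vanishes on all of $R_2$. Thus $H$ belongs to the prime ideal generated by the cofactors. $\Box$

\medskip

We give the variable $X_{ij}$ the {\it weight} $\epsilon_i+\epsilon_j$, where $\epsilon_1=0$ and $\epsilon_i=1$ for $i>1$. Then $\det X$ has weight $2n-2$.

\begin{corollary}\label{lift}
{\rm (a)} Let $f$ be a holomorphic germ at $0\in M_n\times\C^k$ with $\ini_0f=\det X$. If $\Sing f$ has codimension at most four at $0$, then $f=\det X'$ for some analytic coordinates $(X',y)$.

{\rm (b)} Let $g$ be a form of degree $n$ on $M_n$, equal to $\det X$ plus terms of weight $>2n-2$. If $\Sing g$ has codimension at most four, then $g=\det\circ\, v$ with $v$ invertible.
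\end{corollary}
{\em Proof}. (a) Let $H$, of degree $d>n$, be the initial form of $f-\det X$. We apply lemma \ref{def} to $t^{-n}f(tX,ty)$. The set of limits contains the tangent cone of $\Sing f$, which has the same dimension as $\Sing f$. We may take the $L_{ij}$ homogeneous of degree $d-n+1\geq2$. Then $(X+L,y)$ are coordinates and $f-\det(X+L)$ has order $>d$. By iteration we get a formal solution of the equation $\det X'=f$ with linear part $X$. Artin's approximation theorem \cite{Ar} provides a convergent solution with the same linear part.

(b) Let $H$ be the part of lowest weight, say $2n-2+r$, of $g-\det X$. We apply lemma \ref{def} to $t^{2-2n}g(t^{\epsilon_i+\epsilon_j}X_{ij})$. Its hypothesis holds because the limit of a projective variety under a one parameter subgroup has the same dimension as the variety. We may take $L_{ij}$ linear of weight $\epsilon_i+\epsilon_j+r$. The entries of $X+L$ are then linear coordinates which define the same weight filtration, and $g-\det(X+L)$ has only terms of weight $>2n-2+r$. The weights in degree $n$ are bounded, so the process stops. $\Box$

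\medskip

We now give the criterion by which we will recognize the determinant. The quadratic map $q$ in its proof is, up to a constant, the second fundamental form of $Z$, as in Landsberg's rigidity theorem for Segre varieties \cite{La}.

\begin{proposition}\label{crit}
Let $g$ be a form of degree $n\geq3$ in $n^2$ variables such that:
\begin{enumerate}
\item[\rm(i)] $\Hess g=c\,g^{n(n-2)}$ with $c\neq0$;
\item[\rm(ii)] $\Sing g$ has codimension at most four;
\item[\rm(iii)] there is an algebraic cone $Z$ of dimension $\geq2n-1$ at each point of which $g$ has order $\geq n-1$, and the Taylor term of degree $n-1$ is a limit of forms $\det_{n-1}\circ\, u$ with $u$ linear.
\end{enumerate}
Then $g=\det_n$ in suitable linear coordinates.
\end{proposition}
{\em Proof}. We may suppose that $Z$ is irreducible of dimension $2n-1$. Take a smooth point $p\neq0$ of $Z$, and linear coordinates $(x_0,z,W)\in\C\times\C^{2n-2}\times\C^{(n-1)^2}$ with $p=(1,0,0)$ and $T_pZ=\{W=0\}$. Near $p$, in the chart $x_0=1$, the set $Z$ has equations $W+q(z)+O(\|z\|^3)=0$, where $q$ is quadratic. The function $g(1,z,W)$ belongs to the $(n-1)$-th power of the ideal of these equations. Let $A(W)$ be its term of degree $n-1$. We have $A\neq0$, since otherwise $p$ would be a vertex of $g$, contrary to (i).

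We give the weights $0$, $1$, $2$ to $x_0$, $z$, $W$. The part $g^0$ of lowest weight of $g$ has weight $2n-2$, and $g^0(1,z,W)=A(W+q(z))$. The part of degree $r$ in $q$ of this expression has total degree $n-1+r$. Since $g$ has degree $n$, this part vanishes for $r\geq2$, and
\[
g^0=x_0A(W)+Q_W(z),\qquad\mbox{where } Q_W(z)=\nabla A(W)\cdot q(z).
\]
The sum of the weights of the variables is $2n(n-1)$. Hence all the terms of $\Hess g$ have weight at least
\[
n^2(2n-2)-4n(n-1)=(2n-2)\,n(n-2),
\]
and the part of this weight is $\Hess g^0$. By (i) we get $\Hess g^0=c\,(g^0)^{n(n-2)}$. At $x_0=1$, $z=0$ the Hessian matrix of $g^0$ splits into a block for $(x_0,W)$ and a block for $z$. Computing the first block with Euler's identity, we obtain
\[
-\frac{n-1}{n-2}\;A\cdot\Hess A\cdot\Hess_z Q_W=c\,A^{n(n-2)}.
\]
Thus $\Hess A\neq0$, and the quadratic form $Q_W$ is non degenerate whenever $A(W)\neq0$.

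By (iii), $A$ is a limit of forms $\det_{n-1}\circ\, v_i$, with $v_i$ endomorphisms of $M_{n-1}$. As $\Hess A\neq0$, formula (\ref{hess}) shows that $\Det v_i$ does not tend to $0$. By lemma \ref{orbit} we may change the coordinates $W$ linearly so that $A=\det_{n-1}$. Then $q$ is a matrix of quadratic forms.

The part of degree two in $q$ of $\det(W+q)$ is the signed sum of the products of the $2\times2$ minors of $q$ by the complementary minors of $W$. It vanishes, and these minors of $W$ are linearly independent, so $q$ has rank one. By unique factorization $q=ab^T$, where $a$ and $b$ are columns of forms whose two degrees add up to $2$. We have $Q_W=a^TW^\#b$.

If $b$ were constant, $W^\#b$ would take every non zero value for $W$ invertible. Every non trivial linear combination of the $n-1\geq2$ quadratic forms $a_i$ would then be non degenerate, which is impossible over $\C$. For the same reason $a$ is not constant. Hence the $2n-2$ entries of $a$ and $b$ are linear forms, and they are independent because $Q_W$ is non degenerate. We conclude that
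\[
g^0=\det\begin{pmatrix}x_0&-b^T\\ a&W\end{pmatrix}
\]
is the generic determinant, with the weights of corollary \ref{lift} (b). That corollary and (ii) finish the proof. $\Box$

\section{The rigidity of the determinant}

We begin with a property of the valuations $\nu_E$ of section 1, valid for any reduced $f$. It is a form of the transversality of polar curves, due to Teissier for isolated singularities (see \cite{Te}).

\begin{lemma}\label{val}
Suppose that $B=\pi(E)$ is contained in $\Sing f$, and let $m$ be the multiplicity of $f$ at a general point of $B$. Then $\mu_E\geq1$ and $\nu_E(f)\geq m\,\mu_E$. If $\nu_E(f)=m\,\mu_E$, then for general $x\in B$ the polar map of $\ini_xf$, viewed as a form on $\C^N/T_xB$, is dominant of degree at most $\sum_{\pi(E')=B}d_{E'}$.
\end{lemma}
{\em Proof}. Near a general point of $B$ take coordinates $(y,w)$ with $B=\{w=0\}$. We write $f=g_y(w)+O(\|w\|^{m+1})$, with $g_y$ a form of degree $m$. Set $\xi_i=\partial f/\partial w_i$, $\eta_i=\xi_i/\xi_1$ for $i\geq2$, and $e=\nu_E(J)\geq1$.

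Since $E\to\Lambda_B$ is finite and surjective, near a general point of $E$ the function $\xi_1$ generates $J\mathcal O_Y$, and $Y$ has local coordinates $(y,\eta,s)$ with $E=\{s=0\}$ and $\xi_1=s^e$. Outside $E$ the functions $(y,\xi)$ are local coordinates. In these coordinates the function $\Phi=f-w\cdot\xi$ satisfies $\partial\Phi/\partial\xi_i=-w_i$.

Expand $\Phi=\sum\varphi_r(y,\eta)s^r$, and let $r_0\geq1$ be its order in $s$. Each operator $\partial/\partial\xi_i$ lowers the order by at most $e$, and $-w\cdot\xi=(s/e)\,\partial\Phi/\partial s$ has order exactly $r_0$. Hence $\min_i\nu_E(w_i)=r_0-e$, and this number is positive. It follows that
\[
f=\sum(1-r/e)\,\varphi_r\,s^r
\]
has order $r_0$. Thus $\mu_E=\min_i\nu_E(w_i)$, which gives the two inequalities.

Write $w=s^{\mu_E}u(y,\eta)+\cdots$. If $\nu_E(f)=m\mu_E$, then $e=(m-1)\mu_E$, and comparing the terms of order $e$ in $\xi=\partial f/\partial w$ gives $\nabla g_y(u)=(1,\eta)$. Hence the polar map of $g_y$ is dominant for general $y$.

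To bound its degree, blow up $B$. The map $[df]$ extends holomorphically to the points $(y,[u])$ of the exceptional divisor with $\nabla g_y(u)\neq0$, and its value there is the conormal direction $[\nabla g_y(u)]$. Near the points where the polar map is \'etale, the induced bimeromorphic map to the normal space $Y$ has discrete fibers, so it is open and injective there. Therefore the preimages of a general point of $\Lambda_B$ under the polar map give distinct points of $Y$ above it. $\Box$

\medskip

We prove the rigidity by induction. From here until theorem \ref{main} we fix $n\geq2$, and {\it we assume that $D_{j,l}$ is topologically rigid for all $j<n$ and all $l$}.

Let $f$ be reduced on a small neighborhood $U$ of $0\in\C^N$, with $N=n^2+k$. Let $h$ be a homeomorphism of $U$ onto a neighborhood of $0$ in $M_n\times\C^k$, such that $h(0)=0$ and $V=f^{-1}(0)$ is equal to $h^{-1}(D_{n,k})$. We set $\Sigma_j=h^{-1}(R_j)$. By the induction hypothesis, at each point of $\Sigma_j\setminus\Sigma_{j+1}$ with $1\leq j<n$ we have $f=\det_j$ in local coordinates. In particular $f$ has multiplicity $j$ there.

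\begin{lemma}\label{low}
The multiplicity of $f$ at any point $x\in\Sigma_n$ is at least $n$.
\end{lemma}
{\em Proof}. The point $x$ is singular since $\chi_f(x)=0$. This settles the case $n=2$.

Let $n\geq3$. The multiplicity at $x$ is at least $n-1$ by semicontinuity; suppose that it is equal to $n-1$. Choose a vector $\theta$ such that $t\mapsto f(x+t\theta)$ has order $n-1$. There are $\delta>0$ and a neighborhood $\Omega$ of $x$ such that, for $p\in\Omega$, the function $t\mapsto f(p+t\theta)$ has exactly $n-1$ zeros in $|t|<\delta$, counted with multiplicity. If $p\in\Sigma_{n-1}$ they are all at $t=0$. Hence $p+t\theta\notin V$ for $p\in\Sigma_{n-1}\cap\Omega$ and $0<|t|<\delta$.

Write $h(x)=(0,y)$ and fix a small $\varepsilon>0$. For $a$ in the unit sphere $S^{2n-1}\subset\C^n$, let $A_a$ be the matrix with first column $\varepsilon a$ and the other columns zero. The point $p_a=h^{-1}(A_a,y)$ lies in $\Sigma_{n-1}\cap\Omega$. For a small $t\neq0$, the matrix component $\sigma(a)$ of $h(p_a+t\theta)$ is invertible and depends continuously on $a$. By uniform continuity we may choose $t$ so that its first column is within $\varepsilon/2$ of $\varepsilon a$ for all $a$.

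It follows that the first column map $GL_n\to\C^n\setminus\{0\}$ is surjective on $\pi_{2n-1}$. But by Bott's results $\pi_{2n-2}(GL_{n-1})=\Z/(n-1)!$ and $\pi_{2n-2}(GL_n)=0$ (see \cite{Bo}). The homotopy exact sequence shows that the image has index $(n-1)!>1$, a contradiction. $\Box$

\medskip

Therefore $\Sigma_j$ is the set of points of multiplicity $\geq j$, for $1\leq j\leq n$. It is analytic, and it has pure codimension $j^2$ because $h$ maps it homeomorphically onto an open subset of $R_j$. In particular $\Sing f=\Sigma_2$ has pure codimension four.

\begin{proposition}\label{grad}
After shrinking $U$, there is a constant $C$ such that
\begin{equation}\label{loj}
|f|^{n-1}\leq C\,\|df\|^n\quad\mbox{on } U.
\end{equation}
The multiplicity of $f$ is $n$ at every point of $\Sigma_n$. For general $x\in\Sigma_n$, the polar map of $\ini_xf$, viewed as a form on $\C^N/T_x\Sigma_n$, is birational.
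\end{proposition}
{\em Proof}. The functions $\chi_f$ and $I_{\Sigma_j}$ are topological invariants, so their values are those computed in section 2. For $s\geq1$ we have $\sum_{j\geq1}(-1)^{j-1}\binom sj=1$, while $\sum_{j\geq1}(-1)^{j-1}j\binom sj$ is $1$ for $s=1$ and $0$ otherwise. By (\ref{ic}) this means that
\[
(-1)^{N-1}1_V=\sum_{j=1}^nI_{\Sigma_j},\qquad(-1)^{N-1}\chi_f=\sum_{j=1}^nj\,I_{\Sigma_j}.
\]
Let $b_j(B)\geq0$ be the coefficient of $\Lambda_B$ in $\Ch(I_{\Sigma_j})$. The formulas (\ref{ch}) give
\begin{equation}\label{sums}
\sum_{\pi(E)=B}d_E\,\mu_E=\sum_jb_j(B),\qquad\sum_{\pi(E)=B}d_E\,\nu_E(f)=\sum_jj\,b_j(B),
\end{equation}
and hence
\[
\sum_{\pi(E)=B}d_E\,\bigl(\nu_E(f)-n\mu_E\bigr)+\sum_j(n-j)\,b_j(B)=0.
\]
If $B\subset\Sigma_n$, all the terms of these two sums are non negative, by lemmas \ref{val} and \ref{low}. So they all vanish. We get $b_j(B)=0$ for $j<n$, and $\nu_E(f)=n\mu_E$ for every $E$ with $\pi(E)=B$. The last equality says that $(n-1)\nu_E(f)=n\,\nu_E(J)$.

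If $\pi(E)\not\subset\Sigma_n$, then near a general point of $\pi(E)$ we have $f=\det_j$ for some $j<n$. There $f^{j-1}\in J^j$ by (\ref{cof}), trivially so if $j=1$. This implies that $(n-1)\nu_E(f)\geq n\,\nu_E(J)$.

The inequality thus holds for all $E$. As $Y$ is normal and $J\mathcal O_Y$ is invertible, we get $f^{n-1}\in J^n\mathcal O_Y$, and (\ref{loj}) follows because $\pi$ is proper. Restricting (\ref{loj}) to a general line through a point of multiplicity $m$ gives $(n-1)m\geq n(m-1)$, that is, $m\leq n$.

Finally, let $B$ be a component of $\Sigma_n$. The first sum in (\ref{sums}) is equal to $b_n(B)=1$. So there is exactly one $E$ with $\pi(E)=B$, and it satisfies $d_E=\mu_E=1$ and $\nu_E(f)=n$. By lemma \ref{val} the polar map is dominant of degree one. $\Box$

\medskip

For $x\in\Sigma_n$ and $t\neq0$ we set $f_t(u)=t^{-n}f(x+tu)$. This family extends holomorphically to $t=0$, with $f_0=\ini_xf$. The inequality (\ref{loj}) is invariant under this rescaling:
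\begin{equation}\label{lojt}
|f_t|^{n-1}\leq C\,\|df_t\|^n.
\end{equation}
By continuity it also holds for $t=0$, and the constant $C$ does not depend on $x$.

\subsection{The case of a general point of $\Sigma_n$}

\begin{lemma}\label{irr}
For $x\in\Sigma_n$ the form $f_0=\ini_xf$ is irreducible.
\end{lemma}
{\em Proof}. Otherwise $\Sing f_0$ has an irreducible component $Z$ of codimension $c\leq2$. Take general linear coordinates $(z,w)\in\C^{N-c}\times\C^c$. Near a general point $p$ of $Z$, the $c$ equations $\partial f_0/\partial w=0$ define $Z$ as a set, and $Z$ is \'etale over the $z$-space. Hence the germ at $(0,p)$ of the set $\{(t,z,w):\partial f_t/\partial w=0\}$ is finite over the $(t,z)$-space, and each of its components surjects onto that space.

Let $S$ be the normalization of one component, and let $\kappa$ be the function induced on $S$ by $f_t$. It vanishes where $t=0$. Wherever $(t,z)$ are local coordinates on $S$, the chain rule gives $\partial f_t/\partial z=\partial\kappa/\partial z$.

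If $\kappa=0$, then $\Sing f_t$ has codimension at most two for small $t\neq0$, which is false. So $\kappa\neq0$. At a general point of the divisor $t=0$ of $S$ we can choose coordinates $(s,z)$ in which $t$ is a power of $s$ and $\kappa$ is a unit times $s^r$, with $r\geq1$. Near that point $\|df_t\|=O(|\kappa|)$ on $S$. Then (\ref{lojt}) gives $|\kappa|^{n-1}=O(|\kappa|^n)$, which is absurd as $s\to0$. $\Box$

\begin{proposition}\label{gen}
For general $x\in\Sigma_n$ we have $\ini_xf=\det_n\circ\, u$ for a surjective linear map $u:\C^N\to M_n$.
\end{proposition}
{\em Proof}. The form $f_0=\ini_xf$ is the pull-back of a form $g$ of degree $n$ on the space $\C^N/T_x\Sigma_n$, which has dimension $n^2$. The polar map of $g$ is birational. If $n=2$, then $g$ is a non degenerate quadratic form in four variables and we are done. For $n\geq3$ we check the hypotheses of proposition \ref{crit}.

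(i) The general fiber of $\nabla g$ is one orbit of the group of $(n-1)$-th roots of unity, and $g^{n-1}$ is invariant under this group. Hence $g^{n-1}=G\circ\nabla g$ for a rational function $G$. By (\ref{lojt}) we have $|G(\xi)|=O(\|\xi\|^n)$ on a dense open set, so $G$ is a polynomial.

We continue as in \cite{EKP}. Let $g''$ be the Hessian matrix of $g$, which is generically invertible. Differentiating and using Euler's identity, we get
\[
g''(w)\,\nabla G(\nabla g(w))=(n-1)\,g^{n-2}\,\nabla g(w)=g^{n-2}\,g''(w)\,w.
\]
Thus $\nabla G(\nabla g(w))=g(w)^{n-2}w$. The Jacobian determinants of the two sides give
\[
\bigl((\Hess G)\circ\nabla g\bigr)\cdot\Hess g=(n-1)^2\,g^{\,n^2(n-2)}.
\]
By lemma \ref{irr} the form $g$ is irreducible, so $\Hess g$ is a non zero constant times a power of $g$. Comparing degrees shows that the exponent is $n(n-2)$.

(ii) The tangent cone of $\Sing f$ at $x$ has codimension four and is contained in $\Sing f_0$.

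(iii) A point $p$ of the tangent cone of $\Sigma_{n-1}$ at $x$ is a limit of points $p_i$ such that $x+t_ip_i\in\Sigma_{n-1}\setminus\Sigma_n$, with $t_i\to0$. By the induction hypothesis, $f_{t_i}$ has order $n-1$ at $p_i$, with an initial form of the type $\det_{n-1}\circ\, u_i$. Passing to the limit, $f_0$ has at $p$ the property required in (iii). Hence $g$ has it at the image of $p$ in $\C^N/T_x\Sigma_n$. This property defines a closed set, and the tangent cone has dimension $2n-1+k$. So we can take for $Z$ the closure of its image. $\Box$

\subsection{The case of the origin}

\begin{proposition}\label{orig}
We have $\ini_0f=\det_n\circ\, u$ for a surjective linear map $u:\C^N\to M_n$.
\end{proposition}
{\em Proof}. Take points $x_i\in\Sigma_n$ as in proposition \ref{gen} which tend to $0$. The forms $\ini_{x_i}f$ tend to $\ini_0f$, since they are the Taylor terms of degree $n$. We write $\ini_{x_i}f=\det\circ\, v_i\circ p_i$, where $v_i\in GL(M_n)$ and $p_i:\C^N\to M_n$ is an orthogonal projection followed by an isometry. After passing to a subsequence, $p_i$ tends to a map $p$ of the same kind. Then $\det\circ\, v_i$ tends to a form $g$, and $\ini_0f=g\circ p$.

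The inequality (\ref{lojt}) for $\ini_{x_i}f$ reads
\[
|\det A|^{n-1}\leq C\,\|v_i^T(A^\#)\|^n\quad\mbox{for all } A\in M_n,
\]
where $v_i^T$ is the transpose of $v_i$ in the standard basis of $M_n$. Every invertible matrix is of the form $A^\#$. By (\ref{cof}) it follows that $|\det A'|\leq C\|v_i^TA'\|^n$ for all $A'\in M_n$. In other words, the forms $\det\circ\,(v_i^T)^{-1}$ are bounded. By the first part of lemma \ref{orbit} the numbers $(\Det v_i)^{-1}$ are bounded. By the second part, $g=\det\circ\, v$ with $v$ invertible. $\Box$

\begin{theorem}\label{main}
Let $n\geq1$ and $k\geq0$. Let $f$ be a reduced holomorphic germ on $(\C^{n^2+k},0)$ whose zero set has the embedded topological type of $(D_{n,k},0)$. Then there are local analytic coordinates $X_{ij}$, for $1\leq i,j\leq n$, and $y_1,\dots,y_k$ in which $f=\det(X_{ij})$.
\end{theorem}
{\em Proof}. For $n=1$ the Milnor fiber of $f$ is contractible, so $f$ is smooth by \cite{AC} and \cite{Le}. Let $n\geq2$ and assume the theorem for smaller sizes. By proposition \ref{orig}, $\ini_0f=\det X$ in suitable linear coordinates. The set $\Sing f=\Sigma_2$ has codimension four, so corollary \ref{lift} (a) applies. $\Box$

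\medskip

In particular such a germ has multiplicity $n$, and its tangent cone is linearly isomorphic to $D_{n,k}$. Thus both of Zariski's questions have a positive answer for it. We also deduce a projective statement, in which the degree is not prescribed.

\begin{corollary}
Let $n\geq2$ and $N\geq n^2$, and let $P$ be a reduced form in $N$ variables. If the pairs $(\PP^{N-1},\{P=0\})$ and $(\PP^{N-1},\{\det_n=0\})$ are homeomorphic, then $P$ is the determinant of an $n\times n$ matrix of independent linear forms.
\end{corollary}
{\em Proof}. Composing with complex conjugation if necessary, we may assume that the homeomorphism acts trivially on $H^2(\PP^{N-1},\Z)$. It then lifts to the Hopf bundle $S^{2N-1}\to\PP^{N-1}$. The cone over this lift is a homeomorphism of $(\C^N,0)$ which carries $\{P=0\}$ onto $D_{n,N-n^2}$. By theorem \ref{main}, $P=\det(X_{ij})$ in some analytic coordinates, and it remains to take initial forms. $\Box$

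\begin{remark}
The embedding cannot be omitted from the hypothesis of theorem \ref{main}, at least for $n=2$. The singularities $x_1^2+x_2^2+x_3^2+x_4^{2r}=0$, for $r\geq1$, all have link $S^2\times S^3$, and only the first one is isomorphic to $D_{2,0}$. For $n=2$, the passage from the inequality (\ref{loj}) to the normal form is a case of Feehan's characterization of Morse--Bott functions \cite{Fe}.
\end{remark}

\end{document}
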